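\documentclass[reqno]{amsart}
\usepackage{amssymb, amsfonts, mathtools}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Exc}{W_{\mathrm{Exc}}}

\begin{document}
\title[Second Betti number and odd cohomology]{An unconditional bound on the second Betti number for hyper-K\"ahler manifolds with odd cohomology}
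\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Laza showed that a conjecture on the LLV decomposition implies $b_2\le 2k+1$ for a compact hyper-K\"ahler manifold with non-zero cohomology in an odd degree $k$. Without assuming the conjecture, we prove $b_2\le\max\{2k,13\}$ in dimensions $8$ and $10$, and $b_2\le\max\{2k,n+10\}$ in dimension $2n\ge 12$.
\end{abstract}
\maketitle

\section{Introduction}
It is not known which values the second Betti number of a compact hyper-K\"ahler manifold can take. Among the known examples, only the generalized Kummer manifolds have odd cohomology, and they have the smallest second Betti number, $b_2=7$. This suggests a question: {\it does odd cohomology force $b_2$ to be small?} In dimension $4$ it does, as Guan \cite{guan} showed that $b_3\neq0$ implies $b_2\le7$.

Kim and Laza gave a conditional answer in every dimension $2n$. The cohomology of a compact hyper-K\"ahler manifold $X$ is a module over the Looijenga--Lunts--Verbitsky (LLV) algebra $\mathfrak{so}(b_2+2)$ \cite{ll,ver}. Green, Kim, Laza and Robles \cite{gklr} conjectured that its highest weights $\mu$ satisfy $\sum|\mu_i|\le n$. Under this conjecture, the Main Theorem of \cite{kl} gives $b_2\le\frac12(21+\sqrt{96n+433})$ when there is no odd cohomology, and
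\begin{equation}\label{eq:kl}
b_2(X)\le 2k+1\qquad\text{if } H^k(X,\QQ)\ne0 \text{ for some odd } k.
\end{equation}
This paper concerns the second inequality.

\begin{maintheorem}
Let $X$ be a compact hyper-K\"ahler manifold of dimension $2n\ge8$. If $H^k(X,\QQ)\neq0$ for some odd $k$, then
\begin{equation}\label{eq:main}
b_2(X)\le\begin{cases}\max\{2k,\,13\}&\text{if } n=4,5,\\ \max\{2k,\,n+10\}&\text{if } n\ge6.\end{cases}
\end{equation}
\end{maintheorem}

\begin{remark}
By Poincar\'e duality one may take $k\le2n-1$. Thus odd cohomology implies $b_2\le4n-2$ for all $n\ge4$, whereas \cite{kl} gives $4n-1$ conditionally. In dimensions $8$ and $10$ the comparison is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|}
\hline
$k$&$3$&$5$&$7$&$9$\\ \hline
conditional bound \eqref{eq:kl}&$7$&$11$&$15$&$19$\\ \hline
unconditional bound \eqref{eq:main}&$13$&$13$&$14$&$18$\\ \hline
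\end{tabular}
\end{center}
In these dimensions we therefore prove and sharpen \eqref{eq:kl} for $k\ge7$, but we do not recover it for $k=3,5$. The best possible statement would be $b_2\le7$ for all $k$. We prove neither this nor the conjecture of \cite{gklr}.
\end{remark}

\begin{remark}
The closest earlier work is that of Fu, Wang and Zheng. With no assumption on odd cohomology, they proved $b_2\le46$ for $n=4$ and $b_2\le8n+13$ for $n\ge5$, and announced $b_2\le24$ for $n=4$ \cite{fwz1}. They also proved $b_2\le23$ for $n\ge10$ \cite{fwz2}. Sixfolds have $b_2\le23$, and no odd cohomology in case of equality \cite{fwwz}. A classification by means of Lagrangian fibrations is announced for $n\ge6$ in \cite{js}. We do not use it, but in view of it the main interest of our theorem is in dimensions $8$ and $10$. Our proof depends on the recent preprints establishing the SYZ conjecture \cite{em,oa1} and the projective space base conjecture \cite{oa2,liu}, and on the results of \cite{kos,fwz1,fwz2} stated in Section \ref{sec:back}.
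\end{remark}

The proof goes as follows. Odd cohomology is a spin representation. Hence, if $\tilde s_1,\dots,\tilde s_m$ are ring automorphisms inducing reflections in orthogonal vectors of $H^2(X)$, then $\prod(1-\tilde s_i)$ has trace $b_k$ on $H^k(X)$. If the reflections come from exceptional divisors, this product is a correspondence with small support, and it vanishes in low degrees. To produce the divisors, we show that the monodromy group contains almost all Eichler transvections (Theorem \ref{thm:eichler}). It then contains a finite simple group too large to act on the base of a Lagrangian fibration, and the Torelli theorem forces this group into the Weyl group of exceptional divisors. Theorem \ref{thm:eichler} is deduced from the structure of the finite monodromy group introduced in \cite{fwz2}. The use of root systems and cup products to study that group is due to \cite{fwz2}. An argument with a group acting on the base of a fibration also appears in \cite{js}.

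\section{Cohomology, monodromy and Lagrangian fibrations}\label{sec:back}
Throughout, $X$ has dimension $2n\ge8$ and symplectic form $\sigma$, and we assume $b=b_2(X)\ge14$. We write $L=H^2(X,\ZZ)$ and $q$ for the Beauville--Bogomolov bilinear form. For a lattice $N$, we denote the dual by $N^*$ and put $N_p=N\otimes\ZZ_p$. The hyperbolic plane is $U$, and the reflection in $v$ is $s_v$.

The degree $0$ part of the LLV algebra gives an action of $\Spin(L_\CC)$ on $H^*(X,\CC)$ by graded ring automorphisms. The element $-1$ acts on $H^k$ by $(-1)^k$, and the Weil operator lies in $\mathfrak{so}(L_\CC)$ (see \cite[\S2]{gklr}). The action depends only on the ring structure. So every monodromy operator normalizes it, through the isometry that it induces on $L$.

Let $\Gamma\subset O(L)$ be the monodromy group. A prime divisor $E$ with $q(E,E)<0$ is called exceptional. We use the following results of Markman \cite[\S6]{mar2}, for $X$ projective.
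\begin{itemize}
\item[(M1)] If $E$ is exceptional, then $s_E\in\Gamma$ and $2[E]/q(E,E)\in L^*$. The $s_E$ generate a discrete reflection group $\Exc$ of the positive cone. Its closed fundamental chamber is cut out by the $E$ and contains the nef classes of positive square.
\item[(M2)] The group of Hodge isometries in $\Gamma$ is $\Exc\rtimes\Gamma_{\mathrm{Bir}}$. Here $\Gamma_{\mathrm{Bir}}$ preserves the chamber and is the quotient of $\mathrm{Bir}(X)$ by a finite group.
\item[(M3)] If $v\in\NS(X)$ is proportional to a parallel transport of the class of an exceptional divisor on a deformation of $X$, then $s_v\in\Exc$.
\end{itemize}

By \cite{em,oa1,oa2,liu}, a non-zero nef isotropic class $e$ on a projective $X$ defines a Lagrangian fibration $f:X\to B=\PP^n$ with $f^*\mathcal O(1)\in\QQ e$. All components of all fibers $X_x$ are Lagrangian \cite{mat}, so $f$ is flat. There are no multiple fibers in codimension one \cite[Thm 3.4]{kos}. We denote the discriminant by $\Delta$ and put $B^\circ=B\setminus\Delta$. On $B^\circ$ we have the local systems $\VV=R^1f_*\QQ$ and $\Lambda$, with fibers $V=H^1(X_x,\QQ)$ and $H_1(X_x,\ZZ)$. We write $\theta$ for a polarization.

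\begin{lemma}\label{lem:model}
Let $R\subset L_\QQ$ be a negative definite lattice of rank at most $b-7$, and let $e\in L\cap R^\perp$ be primitive and isotropic. After a marked deformation of $X$, and possibly a change of the sign of $e$, the following hold.
\begin{enumerate}
\item $\NS(X)_\QQ=R_\QQ\oplus\langle e,\kappa\rangle$, where $\kappa\perp R$ and $q(\kappa,\kappa)>0$. The classes $e$ and $\kappa\pm\epsilon e$ are nef for small $\epsilon$.
\item The Hodge group of $T=\NS(X)_\QQ^\perp$ is $SO(T)$, and $T$ restricts to zero on every fiber of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a positive rational class $h\perp R$ and a very general period orthogonal to $R$, $e$ and $h$. The primitive classes defining the walls of the K\"ahler chambers have bounded square \cite{av}. Hence the walls not containing $e$ miss a horoball at $e$, and a short segment from $e$ towards $h$ lies in the closure of one chamber. By the Torelli theorem, this chamber is the K\"ahler cone of a marked deformation. Take $\kappa$ rational and interior to the segment. Finally, $T$ is simple and $\sigma$ vanishes on a resolution of any fiber. So $T\to H^2(X_x,\QQ)$ is zero, by strictness for the weight filtration.
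\end{proof}

The next lemma is a form of the $\delta$-regularity of Lagrangian fibrations, which goes back to Ng\^o (see \cite{dks}).

\begin{lemma}\label{lem:b1}
If $x$ is a general point of a subvariety $Z\subset B$, then $b_1(X_x)\ge2\dim Z$.
\end{lemma}
\begin{proof}
The Hamiltonian vector fields of the covectors $\xi\in T_x^*B$ commute. Let $J$ be the connected commutative algebraic group of automorphisms of $(X_x)_{\mathrm{red}}$ that they generate. A closed orbit $O$ of $J$ is an abelian variety. Over a neighborhood of $x$, the set $f^{-1}(Z)$ is a union of strata submersive over $Z$. So the field of $\xi$ vanishes nowhere unless $\xi$ is conormal to $Z$, and $\dim O\ge\dim Z$. Pull back an ample class by $J\times X_x\to X_x$. Its middle K\"unneth component is a map $H_1(J,\QQ)\to H^1(X_x,\QQ)$, whose composite with restriction to $H^1(O,\QQ)$ is surjective.
\end{proof}

\begin{theorem}[\cite{kos,fwz1,fwz2}]\label{thm:fwz}
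Let $f$ be given by Lemma \ref{lem:model} with $R=0$. Let $\ell\subset B$ be a general line and $j:\ell^\circ=\ell\cap B^\circ\hookrightarrow\ell$.
\begin{enumerate}
\item Near a general point of a component $\{t=0\}$ of $\Delta$, the singular fibers are reduced of type $\mathrm I$, $\mathrm{II}$, $\mathrm{III}$ or $\mathrm{IV}$. Put $\nu=1,\frac56,\frac34,\frac23$ respectively. The local monodromy $\tau$ is a transvection in type $\mathrm I$. Otherwise it is semisimple with eigenvalues $\exp(\pm2\pi i\nu),1,\dots,1$. Contraction with $\sigma$ sends a frame of $T_B$ to $t^{\nu-1}\alpha_1,\alpha_2,\dots,\alpha_n$, where the $\alpha_i$ form a frame of the Hodge bundle of the semistable reduction. The degree of that bundle on $\ell$ is $n+1-\sum_{\ell\cap\Delta}(1-\nu)\ge0$.
\item The monodromy of $\VV$ is Zariski dense in $\Sp(V)$.
\item $H^1(\ell,j_*\VV)=T\oplus W$, and this space has dimension $\sum_{\ell\cap\Delta}\rk(\tau-1)-4n$. As $\ell$ varies, the monodromy is trivial on $T$ and acts on $W$ through a finite group $G$. If $W\ne0$, it is non-constant and absolutely irreducible, even as a local system on the lines in a general plane $\PP^2\subset B$. Its intersection complex on the dual plane is the Radon transform of that of $\VV|_{\PP^2}$, up to constant summands.
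\item For very general $x$, let $D\to\PP(T_xB)$ be the normal $G$-cover trivializing $W$ on the lines through $x$. It is irreducible. There are morphisms $\phi_s$ from $D$ to the abelian variety of translations of $X_x$, indexed additively and $G$-equivariantly by $s$ in a lattice of $W$. They vary algebraically with $x$ and are non-constant for $s\ne0$. Viewing $\xi\in T_xB$ as a $1$-form, $\phi_s^*\xi$ vanishes at the smooth points of $D$ over $[\xi]$.
\item As $x$ varies, $\Hom_G(W,I\!H^3(D))$ is a summand of the sum of $\VV$ and a constant local system.
\end{enumerate}
\end{theorem}

For (1), see \cite[Cor 1.2]{kos} and \cite[\S2.2, Lem 4.1 and its proof]{fwz1}. The other items are \cite[2.4--2.7, 3.1--3.3, 3.5]{fwz2}. These two papers make the standing assumptions $n\ge5$ and $n\ge6$ respectively. The proofs of the quoted statements use only $\dim V\ge8$, through \cite[Lem 2.3, Prop 2.4]{fwz2}.

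\section{Proof of Main Theorem}
For a primitive isotropic $e\in L$ and $u\in(e^\perp/e)_\QQ$, the Eichler transvection is
\[t(e,u)(x)=x+q(e,x)u-q(u,x)e-\tfrac12q(u,u)q(e,x)e.\]
The $u$ with $t(e,u)\in\Gamma$ form a subgroup $A_e\subset(e^\perp/e)^*$.

\begin{theorem}\label{thm:eichler}
For every primitive isotropic $e\in L$, the group $(e^\perp/e)^*/A_e$ is generated by two elements.
\end{theorem}

The proof is given in Sections \ref{sec:trans} and \ref{sec:coinv}. Here we deduce the Main Theorem from it.

The statement is insensitive to the scale of $q$, which we now fix. For each prime $p$, choose a Jordan decomposition of $L_p$. Let $s_p$ be the least $s$ such that the sum of the blocks of scale $p^{s'}$, $s'\le s$, is isotropic. Replace $q$ by $q/\prod p^{s_p}$. Then
\[L_p=L_-\oplus L_0\oplus L_+,\]
where $L_0$ is unimodular, $L_-^*\subset pL_-$ and $L_+\subset pL_+^*$. As $L_-$ is anisotropic, $\rk L_-\le4$. Let $M$ be the lattice of vectors of even square in $L\cap L^*$. A \emph{root} is a vector $r\in M$ with $q(r,r)=-2$ and $q(r,M)=\ZZ$.

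\begin{proposition}\label{prop:lattice}
\begin{enumerate}
\item $L^*/M$ is generated by two elements. The lattice $M_p$ has a unimodular summand of rank at least $b-6$ if $p$ is odd, and of even rank at least $b-7$ if $p=2$.
\item The roots lie in one $\Gamma$-orbit, and $s_rs_{r'}\in\Gamma$ for any two roots $r,r'$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Rational isotropic lines are dense among the $p$-adic ones, and the $O(L_p)$-orbits are open. So Theorem \ref{thm:eichler} shows that, for any primitive isotropic $e\in L_p$, the group $A'_e$ of $u$ with $t(e,u)\in O(L_p)$ has $2$-generated cokernel in $(e^\perp/e)^*$.

Take $e\in L_-\oplus L_0$ and $x\in L_p$ with $q(e,x)=1$. Applying $t(e,u)$ to $x$ gives $A'_e\subset e^\perp/e$. Thus the cokernel maps onto $L_+^*/L_+$, so $\rk L_+\le2$ and $\rk L_0\ge b-6$. Suppose $p=2$ and $L_0$ is odd. Then $L_0$ is the sum of an even lattice and a lattice of rank at most $2$, and we may take $e,x$ to be the standard basis of a plane $U\subset L_0$. Now $q(u,u)$ is also even for $u\in A'_e$. The cokernel maps onto $\ZZ/2\oplus L_+^*/L_+$, so $\rk L_+\le1$ and $\rk L_0\ge b-5$. Since $M_p$ is the sum of $L_-^*$, $L_+$ and the even part of $L_0$, this proves (1).

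(2) The discriminant group of $M$ has length at most $b-8$. By \cite[Cor 1.13.5]{nik}, $M$ contains a plane $U$, and the complement of any such plane contains another. Let $U_1\perp U_2$ be two such planes, with isotropic basis vectors $e_1$ and $e_2$. Write $L=U_1\oplus U_2\oplus N$. The projection $B_1$ of $A_{e_1}\cap e_2^\perp$ to $N^*$ has $2$-generated cokernel and lies in $N\cap N^*$. Define $B_2$ symmetrically.

Fix $p$ and put $\rho=\rk L_+$. The unimodular block $N_0$ of $N_p$ has rank at least $6-\rho$. The images of $B_1$ and $B_2$ in $N_0/p$ have codimension at most $2-\rho$, so they are not orthogonal. Hence $q(B_1,B_2)=\ZZ$. For $u,v\perp e_1,e_2$, the commutator of $t(e_1,u)$ and $t(e_2,v)$ is $t(e_1,\pm q(u,v)e_2)$. Therefore $e_2\in A_{e_1}$.

As $U_2$ varies, the vectors $e_2$ span $M\cap U_1^\perp$. So $\Gamma$ contains the normal subgroup $\mathcal E\subset O(M)$ generated by all the $t(e_1,u)$ with $u\in M\cap e_1^\perp$, for varying $U_1$. By Eichler's criterion \cite[Prop 3.3]{ghs}, $\mathcal E$ is transitive on the roots. If $r'=gr$ with $g\in\mathcal E$, then $s_rs_{r'}=(s_rgs_r)g^{-1}\in\mathcal E$.
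\end{proof}

We will use the following consequence of strong approximation (see \cite{kit}). A negative definite lattice of rank at most $b-4$ which embeds in every $M_p$ embeds in $M$, and the embedding can be chosen close to a given one at $p=2$.

\begin{proposition}\label{prop:roots}
If a root $r$ is algebraic on a projective deformation of $X$, then $s_r\in\Exc$.
\end{proposition}
\begin{proof}
Let $R$ be the negative definite root lattice $E_7$ if $n\le5$, and $A_{n+2}$ if $n\ge6$. In the second case we assume $b\ge n+11$, here and in the rest of this section.

A unimodular $\ZZ_p$-lattice, $p$ odd, embeds in any unimodular lattice of larger rank. An even unimodular $\ZZ_2$-lattice embeds in any even unimodular lattice of larger rank. Also, $E_7\otimes\ZZ_2\cong U^3\oplus\langle-14\rangle$ embeds in both even unimodular lattices of rank $8$. Finally, $A_j$ lies in a unimodular $\ZZ_p$-lattice of rank at most $j+1$, which can be taken even if $p=2$. By Proposition \ref{prop:lattice}, $R$ embeds in $M$, and $\Gamma$ contains the rotation subgroup $S$ of the Weyl group of $R$.

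The group $S$ is simple, being $\Sp_6(\FF_2)$ or $\mathfrak A_{n+3}$. The least degree of a non-trivial projective representation of $S$ is $7$ or $n+2$ respectively. By Feit--Tits \cite{ft}, a finite subgroup of $PGL_d(\CC)$ with smaller $d$ can map onto $S$ only if $S$ is of Lie type in characteristic $2$ and embeds in $\Sp_{2j}(\FF_2)$ for some $j$ with $2^j\le d$. So no finite subgroup of $PGL_{n+1}(\CC)$ maps onto $S$.

Choose an isotropic $e\perp R$ and apply Lemma \ref{lem:model}. Then $S$ consists of Hodge isometries. Consider the projection $S\to\Gamma_{\mathrm{Bir}}$ of (M2). Its image acts trivially on $T$. It also fixes $\kappa\pm\epsilon e$, hence $e$, because $S$ fixes these classes and each $\Exc$-orbit meets the closed chamber once. The preimage of this image in $\mathrm{Bir}(X)$ is thus a finite group which preserves $\sigma$ and acts on $B$. An element acting trivially on $B$ acts trivially on the $1$-forms of a general fiber, so it is a translation. The kernel of the action on $B$ is therefore abelian. By the previous paragraph, the projection is trivial, that is, $S\subset\Exc$.

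Take $A_2\subset A_3\subset R$. The stabilizer in $\Exc$ of a general positive class orthogonal to $A_2$ contains the rotation of order $3$ of $A_2$. It is generated by reflections in vectors of $A_2\otimes\QQ$. These preserve $M\cap(A_2\otimes\QQ)=A_2$, so the vectors can be taken in $A_2$ with square $-2$ or $-6$. The latter reflections do not map $A_3$ into $M$. Hence $\Exc$ contains the reflection in a root. Being conjugate to a simple reflection, it gives a root proportional to the class of an exceptional divisor. We conclude by Proposition \ref{prop:lattice}(2) and (M3).
\end{proof}

\begin{lemma}\label{lem:config}
Let $m=3$ or $m\ge5$, and assume $b\ge2m+5$. There are orthogonal roots $r_1,\dots,r_m$, spanning a lattice $R$, and a non-zero isotropic vector $e^*\in L^*\cap R^\perp$ such that:
\begin{enumerate}
\item $R\oplus\ZZ e^*$ is primitive in $L^*$;
\item each $r_i$, and each $r_i\pm r_j$ with $i\ne j$, has odd product with some vector of $L^*\cap(e^*)^\perp$.
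\end{enumerate}
\end{lemma}
\begin{proof}
For odd $p$, the lattice $\langle-2\rangle^m$ embeds in $M_p$, and it then splits off $L_p^*$. The conditions at $2$ are open. By strong approximation for $R$ and weak approximation for the line $\QQ e^*$, it suffices to work over $\ZZ_2$. Recall that every form of rank $5$ is isotropic.

If $m=3$, take $P=U^3\subset M_2$, one root in each plane, and $e^*$ primitive and isotropic in $P^\perp\subset L_2^*$.

If $m\ge5$, take a unimodular summand $P\subset M_2$ of rank $2m-2$. It is a sum of $m-1$ planes, of which the first three may be taken to be $U$. The $i$-th plane contains a root $r_i$, with orthogonal complement spanned by a vector $r_i'\equiv r_i \bmod 2P$. Here $q(r'_i,r'_i)/2$ is a unit, which we take to be $1$ for $i\le3$. The vector $r'_1+r'_2+r'_3+2r'_4$ has square $14$ modulo $16$, so a unit multiple $y$ of it has square $-2$.

The lattice $P^\perp\subset L_2^*$ has rank at least $7$. By Proposition \ref{prop:lattice}(1), it has a primitive sublattice of rank $5$ contained in $M_2$. Choose a primitive isotropic vector $\lambda$ there, and let $e^*$ lift a primitive isotropic vector of $(P^\perp\cap\lambda^\perp)/\lambda$. Put $r_m=y+\lambda$. Then (1) holds. So does (2), because the $r_i$ have distinct non-zero images in $P/2P$.
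\end{proof}

Apply Lemma \ref{lem:model} to this $R$ and to a generator $e$ of $L\cap\QQ e^*$. We first note that
\begin{equation}\label{eq:vertical}
\text{every exceptional divisor orthogonal to } e \text{ has class in } \QQ r_i+\QQ e \text{ for some } i.
\end{equation}
Indeed, by (1) its reflection preserves $(R\oplus\ZZ e^*)/\ZZ e^*\cong\langle-2\rangle^m$. So the class is proportional to $r_i$ or $r_i\pm r_j$ modulo $e$. In the second case the reflection does not preserve $L^*$, by (1) and (2).

Let $\pi:X\to Y$ be the birational contraction defined by $\kappa$. Since $\kappa\pm\epsilon e$ are nef, $f$ factors through $\pi$, and the contracted divisors have classes in $R_\QQ$. Their reflections generate the stabilizer of $\kappa$ in $\Exc$, which contains every $s_{r_i}$ by Proposition \ref{prop:roots}. So the contracted divisors are $E_1,\dots,E_m$, with $[E_i]=c_ir_i$. We have $c_i\in\ZZ$ since $q(r_i,M)=\ZZ$, and $r_i/c_i\in L^*$ by (M1). Changing signs, we may assume $[E_i]=r_i$. The image $D_i=f(E_i)$ is a prime divisor of $B$.

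\begin{proposition}\label{prop:codim}
Every component $Z$ of $D_1\cap\dots\cap D_m$ has codimension at least $m/2$.
\end{proposition}
\begin{proof}
We claim that over every prime divisor of $B$ there is a component of odd multiplicity which is none of the $E_j$. For divisors other than the $D_i$, this follows from the absence of multiple fibers. By \eqref{eq:vertical}, the part of $f^*D_i$ whose components have classes in $\QQ r_i+\QQ e$ has class in $\QQ e$. The fibers are connected, so this part is all of $f^*D_i$. Hence $f^*D_i=aE_i+F$, where $F$ contains no $E_j$. If $F$ were divisible by $2$, then $a$ would be odd and $ar_i\in\QQ e+2L$. This contradicts Lemma \ref{lem:config}(2) and proves the claim.

Let $x\in Z$ be general. Let $X'$ be the preimage of a small ball around $x$, which retracts to $X_x$, and put $X''=X'\setminus\bigcup E_i$. Let $K$ be the kernel of $H_1(X'',\ZZ)\to H_1(X',\ZZ)$. It is the cokernel of the intersection map from $H_2(X_x,\ZZ)$ to the free abelian group on the components of $X'\cap\bigcup E_i$. A class in $H_2(X_x,\ZZ)$ is orthogonal to $T$ and $e$, so its image in $L^*$ lies in $R\oplus\ZZ e^*$. It therefore has even intersection with every $E_i$, and $K$ maps onto $(\ZZ/2)^m$.

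The cokernel of $\Lambda\to H_1(X'',\ZZ)$ is generated by meridians of $\Delta$. By the claim it is finite of odd order. So, after localizing at $2$, the group $K$ is a quotient of the kernel of $\Lambda\to H_1(X_x,\ZZ)$. This kernel is free of rank $2n-b_1(X_x)$. By Lemma \ref{lem:b1}, $m\le2\,\mathrm{codim}\,Z$.
\end{proof}

\begin{lemma}\label{lem:springer}
There is a monodromy operator $\tilde s_i$ of $H^*(X)$, inducing $s_{r_i}$ on $L$, such that $1-\tilde s_i$ is given by a $2n$-dimensional cycle on $X\times_YX$ supported over $D_i$.
\end{lemma}
\begin{proof}
By \cite{nam,mar1}, $\pi$ extends to a morphism of Kuranishi families which is an isomorphism on general fibers. The map $\mathrm{Def}(X)\to\mathrm{Def}(Y)$ is Galois, with group generated by the $s_{r_i}$. Take a general disc through $0\in\mathrm{Def}(X)$ and its image under $s_{r_i}$. They give two small resolutions $\mathcal X_1,\mathcal X_2$ of one smoothing of $Y$, both with central fiber $\pi$. The graph of $\mathcal X_1\dashrightarrow\mathcal X_2$ specializes to a cycle on $X\times_YX$. This cycle acts as a monodromy operator $\tilde s_i$ inducing $s_{r_i}$.

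Work over a small neighborhood of a point of $Y\setminus\pi(E_i)$. An ample class $h$ on $X$ extends there to a relatively ample line bundle on $\mathcal X_1$, because the singularities are rational. Its strict transform on $\mathcal X_2$ has class $s_{r_i}(h)$. Locally this equals $h$, as $[E_i]$ restricts to zero. Hence $\mathcal X_1\dashrightarrow\mathcal X_2$ is an isomorphism there, and the cycle is the diagonal.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Suppose $b$ exceeds the bound \eqref{eq:main}. We may assume $3\le k<2n$. Put $m=\max\{3,k-2\}$ and $c=(m+1)/2$, so that $b\ge2m+5$ and $k\le2c+1$. In the situation above, consider
\[\Psi=(1-\tilde s_1)\cdots(1-\tilde s_m):H^k(X,\CC)\to H^k(X,\CC).\]

We first compute its trace. Let $\tilde s$ be a non-empty product of distinct $\tilde s_j$, one of which is $\tilde s_i$. Choose $v\perp R$ such that the Clifford product $g=r_iv$ lies in $\Spin(L_\CC)$. Conjugation by $\tilde s$ sends $g$ to $-g$. So $\tilde s$ and $g$ anticommute on $H^k$, and $\tilde s$ has trace zero. Thus $\operatorname{tr}\Psi=b_k(X)$, and it suffices to prove $\Psi=0$.

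The map $\pi$ is semismall, and on the preimage of a stratum of $Y$ the form $\sigma$ is pulled back from that stratum \cite{kal}. The cycles supported over a given closed subset of $Y$ form a two-sided ideal for composition. By Lemma \ref{lem:springer}, $\Psi$ is a combination of $2n$-dimensional components $C$ of $X\times_YX$ lying over $\bigcap D_i$. Generically, $C$ is a component of $P'\times_FP$, where $F\subset Y$ is a stratum of codimension $2c'$ and $P,P'\subset X$ have codimension $c'$. By Proposition \ref{prop:codim} and flatness, $c'\ge c$. The action of $C$ factors as
\[H^k(X)\xrightarrow{\ \psi\ }H^{k-2c'}(\tilde P)\longrightarrow H^k(X),\]
where $\tilde P$ is the functorial resolution of $P$ and the second map is the Gysin map. So we may assume $c'=c$ and $k=2c+1$. Then $f(P)$ has dimension $n-c$.

The holomorphic $1$-forms in $\im\psi$ vanish on the general fibers of $P\to F$, because $C$ is a fiber product. Let $\tilde P_x$ be a component of a general fiber of $\tilde P\to f(P)$. Its tangent space at a general point is the Lagrangian subspace $T_P\cap\ker df=T_P^\perp+(\ker df)^\perp$. The first summand is the tangent space to the fiber of $P\to F$, of dimension $c$. The second is spanned by the Hamiltonian vector fields, on which a holomorphic $1$-form takes constant values. Hence the image of $H^k(X,\QQ)$ in $H^1(\tilde P_x,\QQ)$ has dimension at most $2(n-c)$.

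Put $t=\dim T=b-m-2$, so that $t\ge\max\{8,m+3\}$. By Lemma \ref{lem:model}(2), a non-zero quotient Hodge structure of $H^k(X,\QQ)$ is a representation of $\Spin(T)$ on which $-1$ acts non-trivially. Its dimension is at least $2^{\lfloor(t-1)/2\rfloor}$. This exceeds $2(n-c)$, which is at most $6$ if $n\le5$, and at most $3t-22$ if $b\ge n+11$. So the $1$-forms in $\im\psi$ vanish on $\tilde P_x$, and their product with $e^{n-c}$ is zero.

We have shown that $I=\im\Psi$ is a Hodge substructure contained in $H^{c+1,c}\oplus H^{c,c+1}$ and killed by $e^{n-c}$. Since $\Psi$ commutes with $\Spin(R^\perp_\CC)$, which is transitive on non-zero isotropic vectors, $I$ is also killed by $\bar\sigma^{n-c}$. But $\bar\sigma^{n-c}$ is injective on $H^{c+1,c}$. Hence $I=0$.
\end{proof}

\section{Eichler transvections from translations}\label{sec:trans}
In this section we reduce Theorem \ref{thm:eichler} to a statement about the finite group $G$. Given $e$, apply Lemma \ref{lem:model} with $R=0$, and keep the notation of Theorem \ref{thm:fwz}. Let $X_\ell$ and $X_\ell^\circ$ be the preimages of $\ell$ and $\ell^\circ$.

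\begin{theorem}\label{thm:coinv}
For every $G$-stable lattice $N\subset W$, the group of coinvariants $N_G$ is generated by two elements.
\end{theorem}

This is proved in Section \ref{sec:coinv}.

\begin{lemma}\label{lem:lef}
The class of $f^*\mathcal O(1)$ is $e$, and $H_2(X_\ell,\ZZ)\to H_2(X,\ZZ)$ is surjective.
\end{lemma}
\begin{proof}
The line bundle with class $e$ is torsion on the fibers and has Euler characteristic $n+1$. Its higher direct images are torsion-free by Koll\'ar's theorem, so it is trivial on a general fiber. Thus it comes from a vertical divisor. Since $X$ has Picard number $2$ and the fibers are reduced in codimension one, every vertical divisor is a pullback. This gives the first assertion.

Restrict $f$ to a general $\PP^j\subset B$ with $j\ge2$, and let $\mathcal Q$ be the cone of $\FF_p\to Rf_*\FF_p$. At the general point of a subvariety of codimension $c$, the local cohomology sheaves of $\FF_p$ and of $Rf_*\FF_p$ vanish in degrees below $2c$. So those of $\mathcal Q$ vanish in degrees at most $c$ if $c\ge2$. The same holds for $c=0$ because the fibers are connected, and for $c=1$ because they are reduced. Hence $\mathcal Q[j]\in{}^pD^{\ge1}$. Artin vanishing gives $H^i_c(f^{-1}(\PP^j\setminus\PP^{j-1}),\FF_p)=0$ for $i\le2$. As this holds for all $j$ and $p$, we get $H_2(X,X_\ell;\ZZ)=0$.
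\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eichler}]
A class $\beta\in H_2(X_\ell,\ZZ)=H^{2n}(X_\ell,\ZZ)$ with $\beta\cdot e=0$ vanishes on the smooth fibers. It thus defines $[\beta]\in H^1(\ell^\circ,\Lambda)$ by the Leray spectral sequence. Modulo torsion, these classes form a $G$-stable lattice $\mathcal H$ in the lowest weight part $H^1(\ell,j_*\Lambda_\QQ)$, which we identify with $T\oplus W$ by $\theta$.

Since $T$ vanishes on the singular fibers, the functional $\beta$ on $e^\perp/e$ depends only on $[\beta]$. By Lemma \ref{lem:lef}, we obtain a $G$-invariant surjection $\mathcal H\to(e^\perp/e)^*$, with kernel $\mathcal H\cap W$. The cokernel of $\mathcal H\cap T\to(e^\perp/e)^*$ is then $\mathrm{pr}_W(\mathcal H)/(\mathcal H\cap W)$, on which $G$ acts trivially. By Theorem \ref{thm:coinv} it has two generators. It remains to show that $\mathcal H\cap T$ maps into $A_e$.

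Under small deformations of $X$ preserving $e$ and $\kappa$, the pairs $(B,\Delta)$ and $(X_\ell,X_\ell^\circ)$ and the local system $\Lambda$ are topologically constant, because $X$ is very general. The real classes in $T$ which become of type $(1,1)$ on such a deformation contain an open cone. The points of $\mathcal H\cap T$ in this cone generate $\mathcal H\cap T$. So we may fix $u\in\mathcal H\cap T$ and deform $X$ to make it algebraic.

As $\pi_1(\ell^\circ)\to\pi_1(B^\circ)$ is surjective, $H^1(B^\circ,\Lambda)\to H^1(\ell^\circ,\Lambda)$ is injective with torsion-free cokernel. Hence $u$ comes from $H^1(B^\circ,\Lambda)$. A line bundle with class proportional to $u$ gives a section of the relative $\mathrm{Pic}^0$. Applying an isogeny, we get a section of the abelian scheme of translations with class $au$, for some $a>0$. By the Kummer sequence, this section is $a$ times an algebraic section, whose class is $u$ modulo torsion.

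Translation by the latter section is a birational automorphism $g$ of $X$, so $g^*\in\Gamma$. It fixes $e$. For $x\in e^\perp$, the class $g^*x-x$ vanishes on $X_\ell^\circ$, since translations act trivially on $H^1(\ell^\circ,\VV)$. It is therefore a multiple of $e$. For $\beta\in H_2(X_\ell,\ZZ)$ we have $[g_*\beta-\beta]=\pm(\beta\cdot e)u$. Thus $g^*x=x\pm u(x)e$ on $e^\perp$, where $u(x)$ is the functional attached to $u$. An isometry is determined by its restriction to $e^\perp$. So $g^*$ or its inverse is the required transvection.
\end{proof}

\section{Computation of the coinvariants}\label{sec:coinv}
We now prove Theorem \ref{thm:coinv}. We may assume $\dim W\ge3$. A \emph{block system} is a decomposition $W=W_1\oplus\dots\oplus W_j$ into rational subspaces permuted by $G$.

Fix a general plane in $B$ and view $W$ as a local system on the dual plane $\check\PP^2$. Away from the zero section, the Radon transform acts on characteristic cycles by projective duality \cite{bry,ks}. So Theorem \ref{thm:fwz}(1) and (3) give the following.
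\begin{itemize}
\item[(R1)] The cotangent space at any point of $\check\PP^2$ has multiplicity at most $2$ in the characteristic cycle of $IC(W)$.
\item[(R2)] The branch curves of $W$ other than lines are the duals of the plane sections of the non-linear components of $\Delta$. The local monodromy $\gamma$ along such a curve has $\rk(\gamma-1)=\rk(\tau-1)\le2$.
\end{itemize}
Near a simple tangent line, the restriction of $\VV$ is a pullback by $t=u^2-y$, where $y$ is the equation of the dual curve. By Thom--Sebastiani, the non-trivial eigenvalues of $\gamma$ are $-\exp(\pm2\pi i\nu)$. So $\gamma$ is a reflection, or a plane rotation of order $3$, $4$ or $6$.

\begin{lemma}\label{lem:blocks}
In a block system with at least three blocks, the blocks have dimension at most $2$.
\end{lemma}
\begin{proof}
Suppose the blocks have dimension at least $3$. By (R2), the irreducible normal cover $S\to\check\PP^2$ parametrizing them is branched only along lines.

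Fix $y\in\check\PP^2$. The Verdier specialization of $IC(W)$ at $y$ is perverse and has the same multiplicity at $y$. Its generic local system is given by the monodromies $g_1,\dots,g_s$ around the tangent directions of the branch locus, and $z=g_1\cdots g_s$ commutes with them. Each $g_i$ permutes the blocks as the branch line in that direction does, and trivially if there is none.

Let $W'\subset W_\CC$ be a non-trivial irreducible summand for the $g_i$. The multiplicity $m'$ of $IC(W')$ at the origin is the difference of the Euler characteristics of its stalk and of its restriction to a nearby line. So $m'=\dim W'$ if $z=1$, and $m'=\sum\rk(g_i-1)-\dim W'$ otherwise. In the second case, define
\[W'\xrightarrow{\ \alpha\ }\bigoplus\im(g_i-1)\xrightarrow{\ \beta\ }W',\qquad\alpha(w)=(g_iw-w)_i,\qquad\beta((w_i)_i)=\sum g_1\cdots g_{i-1}w_i.\]
Then $\beta\alpha$ is the scalar $z-1$, so $\alpha\beta-(z-1)$ has rank at most $m'$. Its $(i,1)$ entry for $i\ne1$ is $g_i-1$ restricted to $\im(g_1-1)$. By cyclic symmetry, $\rk(g_i-1)(g_{i'}-1)\le m'$ on $W'$ for all $i\ne i'$. This also holds if $z=1$. Summing over $W'$ and using (R1),
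\[\rk\,(g_i-1)(g_{i'}-1)\le2\quad\text{on }W.\]

If $g_i$ and $g_{i'}$ both move a block, the four terms of this product must therefore land in the same blocks in pairs. This means that both act on that block by the same transposition. Consequently, at every point, either $S\to\check\PP^2$ has local degree at most $2$, or it is a cyclic cover branched along one line.

Suppose a curve $C\subset S$ has ramification index $a\ge3$. Then $S$ is smooth along $C$, and $C$ is \'etale over its image line and is a connected component of the preimage of that line. The preimage is ample, hence connected. So $C^2=1/a$, which is absurd. All local degrees are thus at most $2$. But a normal irreducible cover of $\PP^2$ of degree at least $3$ has a point of local degree at least $3$ \cite{gl}.
\end{proof}

\begin{lemma}\label{lem:cycle}
In a block system with at least three blocks, some element of $G$ has at most two cycles on the set of blocks.
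\end{lemma}
\begin{proof}
We use the cover $D$ of Theorem \ref{thm:fwz}(4), of dimension $n-1\ge3$. Let $h$ be the pullback of the hyperplane class. For $a\in V$ put $a_s=\phi_s^*a$, extended linearly in $s$. The resulting map $V\otimes W\to H^1(D)$ is injective, as $V$ and $W$ are absolutely irreducible. Put $\omega(a,a')=\sum a_sa'_s$, summed over a basis of $W_1\otimes\mathbb R$ orthonormal for a $G$-invariant form.

The map $s\mapsto\omega(a,a')c_s$ on $W_1$ extends to a $G$-map $W\to I\!H^3(D)$. By Theorem \ref{thm:fwz}(2) and (5), for $s\in W_1$ and $a,a',c\in V$ we have
\begin{equation}\label{eq:cup}
\omega(a,a')\,c_s=h\cdot(A_{a,a'}c)_s,\qquad A_{a,a'}c=\lambda\,\theta(a,a')c+\mu\,\big(\theta(a',c)a-\theta(a,c)a'\big),
\end{equation}
with constants $\lambda,\mu$. By hard Lefschetz, $h^2$ is injective on $I\!H^1(D)$, so the operators $A_{a,a'}$ commute. This forces $\mu=0$. For holomorphic $a,a'$ we have $\theta(a,a')=0$, so the class $\omega(a,a')\overline{\omega(a,a')}$ vanishes. Hence the holomorphic $2$-form $\omega(a,a')$ is zero.

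Let $\phi$ be the product of the $\phi_s$ over a basis of $W_1$. We claim that $\phi(D)$ is a curve. If $\dim W_1=1$, this is the vanishing just proved. Otherwise $\dim W_1=2$, by Lemma \ref{lem:blocks}. In an isotropic basis of $W_1\otimes\CC$, the vanishing reads $a_+\wedge a'_-=a'_+\wedge a_-$. We evaluate at a general point of $D$, where neither $a\mapsto a_+$ nor $a\mapsto a_-$ is zero.
\begin{itemize}
\item If $a_+\wedge a_-\ne0$ for some $a$, the relation puts $a'_\pm$ in the plane $\langle a_+,a_-\rangle$ for general $a'$, hence for all $a'$.
\item Otherwise the two maps have a common image line or are proportional. If they are proportional, the relation shows that they have rank one.
\end{itemize}
Thus $\dim\phi(D)\le2$. The contraction $\eta$ of $\omega$ with the polarization is the pullback of an ample class by $\phi$, so $\eta^3=0$. By \eqref{eq:cup}, $\eta^2=\lambda'h\eta$ for a constant $\lambda'$. As $h^2\eta\ne0$, we get $\lambda'=0$ and $\eta^2=0$. This proves the claim.

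By Theorem \ref{thm:fwz}(4), each component of a general fiber of $\phi$ maps into a hyperplane of $\PP(T_xB)$, namely the annihilator of the tangent line to $\phi_s(D)$. It maps onto this hyperplane, as $D$ is finite over $\PP(T_xB)$. These hyperplanes form a curve $C$ in the dual $\PP^{n-1}$. It is non-degenerate because $a\mapsto a_s$ is injective, so its degree $d$ is at least $3$.

We obtain a dominant rational map from $D$ to the variety of pairs consisting of a point of $C$ and a hyperplane through it. This map is invariant under the stabilizer of $W_1$. The target is a cover of $\PP(T_xB)$ of degree $d$, with monodromy $\mathfrak S_d$ by the uniform position theorem. Hence the $W_i$ can be grouped into a block system with $d$ blocks, on which $G$ acts as $\mathfrak S_d$. By Lemma \ref{lem:blocks}, each group contains at most two of the $W_i$. Any element acting as a $d$-cycle has the required property.
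\end{proof}

\begin{lemma}\label{lem:nonlinear}
The discriminant $\Delta$ is not a union of hyperplanes.
\end{lemma}
\begin{proof}
Suppose that it is. For $\delta\in\Lambda_\CC$, let $\omega_\delta=\int_\delta\sigma$. This is a closed multivalued holomorphic $1$-form on $B^\circ$. Give $T_{B^\circ}$ the Hodge metric. Its K\"ahler form $\Omega$ is a multiple of $f_*(\sigma\wedge\bar\sigma\wedge\varpi^{n-1})$, where $\varpi$ is a K\"ahler form. By the Riemann bilinear relations, $\Omega$ is the Hermitian form of $\theta$ evaluated on the vector of forms $\omega_\delta$. Since Hamiltonian vector fields are bounded on $X$, the Hodge metric dominates a smooth metric on $B$.

\emph{Step 1: homogeneous expansions.} In affine coordinates centered at $x\in\Delta$, the divisor $\Delta$ is locally a cone. Rotation defines a central quasi-unipotent element $z$ of the local monodromy group. We claim:
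\begin{equation}\label{eq:positive}
\begin{gathered}\text{if $\delta$ is an eigenvector of $z$, then $\omega_\delta=da_\delta$, where $a_\delta$ is a convergent sum}\\ \text{of multivalued homogeneous functions of positive degree.}\end{gathered}
\end{equation}
By flatness of $f$, all lines not contained in $\Delta$ have the same $\Omega$-area. Shrink a small linear disc of general direction towards $x$ by dilations. The lines containing these discs converge to a line through $x$, so the areas of the discs tend to $0$ by Fatou's lemma. The Hodge norm of $\delta$ stays bounded, by Schmid's norm estimates. So the pullbacks of $\omega_\delta$ by the dilations tend to $0$. Thus the radial Laurent expansion of $\omega_\delta$ has only terms of positive degree, which is \eqref{eq:positive}.

\emph{Step 2: leading coefficients.} Let $\Pi=\{t=0\}$ be a component of $\Delta$. In type I, let $\delta_\Pi$ be a primitive vanishing cycle. In the other types, $\Lambda\cap\im(\tau-1)_\QQ$ is free of rank one over the Eisenstein or Gaussian integers. Let $\delta_\Pi$ be the eigencomponent of a generator whose period has exponent $\nu$. By Theorem \ref{thm:fwz}(1), near a general point of $\Pi$,
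\[\omega_{\delta_\Pi}=d\big(c\,t^\nu+O(t^{\nu+1})\big),\]
where $c$ is a non-zero multivalued function on $\Pi$. In the types other than I, we have $\omega_{\bar\delta_\Pi}=O(|t|^{1-\nu})$, and $\omega_\delta$ is bounded for $\tau$-invariant $\delta$. Put $N=2,6,4,6$ in the four types. Continuation along $\Pi$ multiplies $\delta_\Pi$ by $N$-th roots of unity. So $c^{-N}$ is a section of $\mathcal O_\Pi(N\nu)$ over a Zariski open set.

This section is locally bounded. In type I, the covector $\omega_{\delta_\Pi}$ generates a non-constant Hamiltonian flow of period one on the fiber, which is impossible for covectors close to zero. In the other types, consider $\varphi=\log\|dt\|-(1-\nu)\log|t|$, using the Hodge norm. It is plurisubharmonic on $B^\circ$, because the Hodge bundle is semipositive. The difference $\|\omega_{\delta_\Pi}\|^2-\|\omega_{\bar\delta_\Pi}\|^2$ is a non-zero constant, and its second term tends to $0$ along $\Pi$. So $\varphi$ tends to $-\log|c|+\mathrm{const}$ at general points of $\Pi$. It is also bounded above at general points of the other components. Hence $\varphi$ extends as a plurisubharmonic function and is locally bounded above.

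Thus $c^{-N}$ is a form of degree $N\nu=2,5,3,4$ on $\Pi$. Its zeros lie on the other hyperplanes, so it is a product of linear forms. These have no common zero. Indeed, at such a point $ct^\nu$ would be homogeneous of degree $0$, contrary to \eqref{eq:positive}. So there are at least $n\ge4$ distinct factors, and only two cases remain:
\begin{itemize}
\item $\Pi$ has type II, the factors have multiplicity $1$ or $2$, and some factor is simple;
\item $\Pi$ has type IV, $n=4$, and all factors are simple.
\end{itemize}
If all components have type IV, then Theorem \ref{thm:fwz}(1) allows at most $15$ of them. By Theorem \ref{thm:fwz}(3), $b-2+\dim W\le14$, contrary to our assumptions.

\emph{Step 3: type $\mathrm{II}$.} Let $\Pi$ have type II, and let $x$ be a general zero of a simple factor of $c^{-6}$. Restrict to a transversal plane through $x$, where $\Delta$ is a union of lines $t_i=0$. Let $\Lambda_\alpha\subset\Lambda_\CC$ be the eigenspace of $z$ on which the degrees in \eqref{eq:positive} are congruent to $\alpha$ modulo $\ZZ$. Then $\delta_\Pi\in\Lambda_{2/3}$, and $a_{\delta_\Pi}$ has a non-zero term $a$ of degree $\frac56-\frac16=\frac23$.

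A homogeneous term which is an eigenfunction of the local monodromy is a polynomial times $\prod t_i^{\alpha_i}$ with $\alpha_i\ge0$. Since $a$ has exponent $\frac56>\frac23$ along $\Pi$, it is not an eigenfunction. So the terms of degree $\frac23$ span a space of dimension at least $2$. The group $H^1(X_x,\QQ)$ injects into the local invariants of $\VV$, so $\rk(z-1)\le4$ by Lemma \ref{lem:b1}. Hence
\[\Lambda_\CC=\Lambda_0\oplus\Lambda_{1/3}\oplus\Lambda_{2/3},\qquad\dim\Lambda_{1/3}=\dim\Lambda_{2/3}=2.\]

By Step 2, every hyperplane $\Pi'\subset\Delta$ through $x$ has $\delta_{\Pi'}\in\Lambda_\alpha$ for some $\alpha\in\{\frac12,\frac23,\frac56\}$. Therefore $\omega_\delta$ is locally bounded away from $x$ for $\delta\in\Lambda_{1/3}$. Suppose there are terms of degree $\frac13$, and take the wedge product of the differentials of a basis of their span. Its coefficients are not all zero. They are homogeneous of negative degree, locally bounded away from $x$, and single-valued up to roots of unity. This contradicts Hartogs' theorem.

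The leading term of $\Omega$ under dilation thus comes from the two terms of degree $\frac23$, whose differentials are generically independent. As $\Omega$ is positive, the Hermitian form is definite on $\Lambda_{2/3}$. The local monodromy preserves a lattice in $\Lambda_{1/3}\oplus\Lambda_{2/3}$, so it acts on $\Lambda_{2/3}$ through a finite group. The image of this group in $PU(2)$ is generated by elements of orders $3$ and $6$, and contains one of order $6$. Such a subgroup is cyclic. Then $\delta_\Pi$ is an eigenvector of the whole local monodromy, and $a$ is an eigenfunction. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coinv}]
By Lemma \ref{lem:nonlinear} and (R2), $G$ contains an element $\gamma$ which is a reflection or a plane rotation of order $3$ or $4$. Scale the invariant form on $W$ so that the minimal vectors of $(\gamma-1)N$ have square $2$. This lattice is then $A_1$, $A_2$ or $A_1^2$. The orthogonal projection of $N$ to its span is its inverse image under $\gamma-1$, which lies in its dual in each case.

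So the $G$-translates of $(\gamma-1)N$ generate a root lattice $Q$ with $Q\subset N\subset Q^*$, and $N_G=(N/Q)_G$. As $W$ is irreducible, $Q=Q_1^{\oplus j}$ for an irreducible root lattice $Q_1$ of type $A$, $D$ or $E$. The summands span a block system, and $N/Q\subset(Q_1^*/Q_1)^j$.

If $j=1$, or if $j=2$ and $Q_1^*/Q_1$ is cyclic, then $N/Q$ has two generators and we are done. If $j=2$ and $Q_1^*/Q_1=\FF_2^2$, choose $g\in G$ exchanging the blocks. If $j\ge3$, then $Q_1$ is $A_1$ or $A_2$ by Lemma \ref{lem:blocks}, and we choose $g$ as in Lemma \ref{lem:cycle}. In both cases $(Q_1^*/Q_1)^j$ has two generators as a module over the polynomial ring $\FF_p[g]$, with $p=2$ or $3$. This ring is principal, so the submodule $N/Q$ also has two generators. Their images generate $N_G$.
\end{proof}

\end{document}
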